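# Weak-coupling bounds on $d$- and $p$-wave superconductivity mediated by spin fluctuations in the two- and three-dimensional repulsive Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove upper and lower bounds on $T_c$ of the single-band repulsive Hubbard model at small $U$ in the fully self-consistent fluctuation exchange approximation. Up to logarithms, $T_c$ optimized over filling and second-neighbor hopping is of order $U^2$ on the square lattice, and lies between $U^4$ and $U^{5/2}$ on the simple cubic lattice. Triplet pairing at low density attains both lower bounds. Near half filling, $T_c$ is at most of order $U^5$ and $U^7$, respectively. Thus (i) the advantage of 2D over 3D, known from numerical work, holds by an unbounded factor, while (ii) the known ranking of the pairing mechanisms is reversed: even the 3D triplet beats $d$-wave pairing on the nearly half-filled square lattice. With longer-range hopping, 3D triplets approach the best possible power of $U$.

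## 1. Introduction

Which band structure makes the best superconductor out of an on-site repulsion $U$? Arita, Kuroki and Aoki [1] addressed this question by solving the fluctuation exchange (FLEX) equations [2] numerically on five lattices, at selected parameters with $2\le U/t\le12$. They found that 2D is better than 3D. They also found that $d$-wave pairing from antiferromagnetic fluctuations is better than $p$-wave pairing from ferromagnetic ones. Phenomenological calculations agree [3].

For singlet pairing, second-order perturbation theory has mapped the phase diagrams in 2D, in 3D and in between [4–7]. It keeps the band and the filling fixed as $U\to0$, and gives $\ln T_c\propto-1/U^2$. It does not locate the optimum at a given $U$, because its coupling constant can diverge at singularities of the density of states.

For triplet pairing, the Kohn–Luttinger mechanism [8] gives a $p$-wave state in the dilute 3D gas [9] and on the dilute square lattice with large second-neighbor hopping $t'$ [10]. Šimkovic *et al.* [6] found their largest coupling constant near $t'=1/2$ at low density. They cautioned that $T_c$ need not be high there, since the Fermi energy is small. More recently, triplet transition temperatures that are powers of $U$, including $U^2$, were obtained for 2D continuum models of higher-order saddle points [11, 12]. Those calculations truncate the vertex at second order and do not compare lattices.

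Rigorous work has treated the self-energy order by order [13] and the sign of the perturbative pairing kernel [14]. To our knowledge, the self-consistent equations have not been controlled down to $T_c$, and no ranking that covers all fillings has been proved.

We therefore return to the two questions of Ref. [1]:

(i) Is 2D better than 3D when *all* fillings and all $|t'|\le t$ are allowed?

(ii) Is $p$-wave pairing always weaker than $d$-wave pairing near half filling?

We answer both within FLEX at small $U$. Let $t=1$ and $\ell=\ln(1/U)$. Let $D=2$ denote the square lattice and $D=3$ the simple cubic (SC) lattice. The transition temperatures $T_p$, $T_d$ and $T_c$ (any symmetry) are defined in §2.2. A star denotes the supremum over $|t'|\le1$ and the chemical potential $\mu$. The following hold for all sufficiently small $U$, with constants $c,C>0$ independent of $U$.

**Theorem 1.** *Fix $b>0$. If $|t'|\le1$ and $\mu$ is at least $b$ away from both band edges, then $T_c\le U^{2D+1}\ell^{13}$.*

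**Theorem 2.** *For $a=p$ and for $a=d$,*
$$cU^2\le T_a^*\le T_c^*\le U^2\ell^{22}\quad(\text{square}),\qquad cU^4\le T_a^*\le T_c^*\le U^{5/2}\ell^{22}\quad(\text{SC}).$$
*At the parameters and temperature that give the lower bound on $T_p^*$, every singlet channel is still stable.*

**Theorem 3.** *Every finite-range single-band model on these lattices, with their point-group symmetry, has $T_c\le CU$. For each integer $m\ge2$ there are cubic-symmetric 3D bands, of hopping range $m$ and bandwidth of order one, with $T_p\ge c_mU^{2m/(2m-3)}$.*

Theorem 1 covers half filling, nesting and the ordinary van Hove fillings. Together with Theorem 2 it gives
$$T_p^*(\text{square})\ \gg\ T_c^*(\text{SC})\ \ge\ T_p^*(\text{SC})\ \gg\ T_c(\text{either lattice, near half filling}),$$
where each $\gg$ is a ratio that diverges as $U\to0$. The answer to (i) is yes, and the answer to (ii) is no.

## 2. Formulation

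### 2.1 Model Hamiltonian

The model is
$$\mathcal H=\sum_{\mathbf k\sigma}\varepsilon(\mathbf k)c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}+U\sum_in_{i\uparrow}n_{i\downarrow},\qquad \varepsilon=2\sum_{i=1}^Dc_i+4t'\sum_{i<j}c_ic_j,$$
with $c_i=\cos k_i$, as in Ref. [1]. We put $\xi=\varepsilon-\mu$ and absorb the Hartree shift into $\mu$. In terms of $y_i=1+c_i\ge0$,
$$\varepsilon=\varepsilon_0+2\Big(1-\frac{t'}{t_*}\Big)\sum_iy_i+4t'\sum_{i<j}y_iy_j,\qquad t_*=\frac1{2(D-1)},\tag{1}$$
where $\varepsilon_0$ is a constant. The mass at the band bottom diverges at $t'=t_*$. For the SC lattice this singularity was studied in Ref. [15].

### 2.2 Method

Write $k=(\mathbf k,\omega)$ and $\int_k=T\sum_\omega\int d^Dk/(2\pi)^D$. The norms $\|\cdot\|_n$ and the convolution $*$ refer to this measure, and $(f\star g)(q)=\int_kf(k+q)g(k)$. The symbol $\lesssim$ hides a constant factor. The FLEX equations of Ref. [1] are
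$$G=\frac1{i\omega-\xi-\Sigma},\qquad\chi=-G\star G,\qquad\Sigma=\Phi(\Sigma):=V*G,\tag{2}$$
$$V=Uv(z),\qquad v(z)=\frac{z(1+z+z^2)}{1-z^2},\qquad z=U\chi .$$
The Éliashberg equation for a gap function even in $\omega$ is
$$\lambda\Delta(k)=\int_{k'}V_{\rm s,t}(k-k')|G(k')|^2\Delta(k'),\qquad V_{\rm s}=-\frac{Uz(1+2z)}{1-z^2},\quad V_{\rm t}=\frac{Uz}{1-z^2},\tag{3}$$
for singlets and triplets respectively. Let $\lambda_p$, $\lambda_d$ and $\lambda_{\rm s}$ be the largest eigenvalues in the representation of $x$, in that of $x^2-y^2$, and among all singlets. Adding the bare term $-U$ to $V_{\rm s}$ can only lower $\lambda_{\rm s}$ and leaves $\lambda_d$ unchanged, so it affects none of our results.

We seek $\Sigma$ in the Banach space of bounded, point-group invariant functions with bounded momentum gradient and $\Sigma(\mathbf k,-\omega)=\overline{\Sigma(\mathbf k,\omega)}$. A solution must have bounded $G$ and $U\|\chi\|_\infty<1$. We call it *normal* if it is connected to the free solution through solutions with couplings in $[0,U]$, at the same $T$ and $\mu$. Then $T_a$ is the supremum of the temperatures at which some normal solution has $\lambda_a\ge1$, or zero if there are none. We define $T_c$ in the same way, allowing any symmetry.

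Let $\partial_\omega$ be the difference quotient between neighboring Matsubara frequencies. For $\zeta\le1/2$ define
$$\mathcal B(M,\eta,\zeta)=\{\Sigma:\ |\Sigma|\le M,\ |\nabla\Sigma|\le\eta,\ |\partial_\omega\Sigma|\le\zeta\}.$$
For $\Sigma\in\mathcal B$ put
$$\sigma(\mathbf k)={\rm Re}\,\Sigma(\mathbf k,\pi T),\quad \xi_*=\xi+\sigma,\quad G_*=(i\omega-\xi_*)^{-1},\quad r=|\omega|+|\xi_*| .$$
Since $\sigma$ is the mean of $\Sigma(\mathbf k,\pm\pi T)$, we have $|\Sigma-\sigma|\le\zeta|\omega|$. Hence
$$|G/G_*-1|\le2\zeta,\quad|G|\lesssim r^{-1},\quad|\partial_\omega G|\lesssim r^{-2},\quad|\nabla G|\le(|\nabla\varepsilon|+\eta)|G|^2.\tag{4}$$

**Lemma 1.** *Suppose that $U'\|\chi\|_\infty\le1/2$ and $\Phi(\Sigma)\in\frac12\mathcal B$ for all $\Sigma\in\mathcal B$ and all couplings $U'\le U$. Then normal solutions exist at coupling $U$, and all of them lie in $\mathcal B$.*

*Proof.* No solution lies on the boundary of $\mathcal B$, so a connected set of solutions containing the free one stays inside.

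At fixed $T$, both $G$ and $\nabla G$ are $O(1/|\omega|)$ uniformly on $\mathcal B$. So $V$ and $\nabla V$ are $O(\ln(2+|\nu|)/(1+|\nu|))$, where $\nu$ is the boson frequency. Therefore $\Phi$, $\nabla\Phi$ and $\nabla\nabla\Phi=\nabla V*\nabla G$ are bounded and vanish uniformly as $|\omega|\to\infty$. By the Arzelà–Ascoli theorem, the continuous map $\Phi$ is compact.

The Leray–Schauder theorem [16] applies to a compact family of maps that vanishes at $U'=0$ and has no fixed point on the boundary. It gives a connected set of fixed points extending from $U'=0$ to $U'=U$. ∎

Let $N(s)$ be the fraction of the Brillouin zone where $|\xi_*|\le s$. The set $\{r\le s\}$ is empty for $s<\pi T$, and otherwise has measure $\lesssim sN(s)$. Thus
$$\|G\|_n^n\lesssim\sum_{s=2^j\ge T}s^{1-n}N(s).\tag{5}$$

Put $\Pi=\|G\|_2^2$, so that $|\chi|\le\Pi$. If $U\Pi\le1/4$, then every eigenvalue of (3) is at most $\|V_{\rm s,t}\|_\infty\Pi<1$. Moreover $|V|\lesssim U^2|\chi|$, and Young's inequality gives
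$$|\Phi|\lesssim U^2\|G\|_{3/2}^3,\qquad|\partial_\omega\Phi|\lesssim(U\Pi)^2,\qquad|\nabla\Phi|\lesssim(U\Pi)^2(\|\nabla\varepsilon\|_\infty+\eta).\tag{6}$$
To exclude pairing at a given $T$, it is enough to find a set $\mathcal B$ that is mapped into $\frac12\mathcal B$ and on which $U\Pi\le1/4$.

## 3. Results

### 3.1 Lattices with antiferromagnetic spin fluctuations

We begin with Theorem 1. The difficulty is that the self-energy could flatten the band near a van Hove point. We first bound the size of the region where this can happen.

**Lemma 2.** *Assume the hypothesis of Theorem 1, or else let $|t'|\le1/8$, $b=1$ and $\mu$ be arbitrary. Let $|\sigma|\le b/4$ and $|\nabla\sigma|\le\eta\le1/2$. Then the set $Z=\{|\xi|\le b/2,\ |\nabla\varepsilon|\le4\eta\}$ is covered by $O(1)$ balls of radius $O(\eta)$. The set $S=\{|\xi_*|\le s\}\setminus Z$ satisfies*
$$|S|\lesssim s\ln\frac1\eta,\qquad\int_S(|\nabla\varepsilon|+\eta)\lesssim s,\qquad\int_{S\cap B}(|\nabla\varepsilon|+\eta)\lesssim s\,\eta^{D-1}\ln\frac1\eta\tag{7}$$
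*for every ball $B$ of radius $O(\eta)$.*

*Proof.* We first show that degenerate critical points occur only at a band edge, and only for $|t'|=t_*$. Write $\partial_i\varepsilon=-B_i\sin k_i$, with $B_i=2+4t'\sum_{j\ne i}c_j$. At a critical point let $J=\{i:\sin k_i\ne0\}$, so that $B_i=0$ on $J$. The Hessian is the direct sum of the numbers $-c_iB_i$ for $i\notin J$ and the block $4t'(1-\delta_{ij})\sin k_i\sin k_j$ on $J$.

- If $|J|\ge2$, the block is invertible. For $i\notin J$ and $j\in J$ we have $B_i=B_i-B_j=4t'(c_j-c_i)\ne0$. The point is nondegenerate.
- If $|J|\le1$, degeneracy requires $B_i=0$ for some $i$ with all other $c_j=\pm1$. This forces $|t'|=t_*$. For $t'=t_*$ those $c_j$ equal $-1$, and (1) puts the point at the band bottom. The case $t'=-t_*$ follows by shifting $\mathbf k$ by $(\pi,\dots,\pi)$.

So, near each relevant $(t',\mathbf k)$, the map $\mathbf k\mapsto\nabla\varepsilon$ is either bounded away from zero or bi-Lipschitz. By compactness, $\{|\xi|\le b/2,\ |\nabla\varepsilon|\le g\}$ is covered by $O(1)$ balls of radius $O(g)$, uniformly in $t'$, $\mu$ and $g$.

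For $s>b/4$, (7) is trivial. Otherwise, consider the part of $S$ with $g<|\nabla\varepsilon|\le2g$, where $g\ge4\eta$. At each of its points some $|\partial_i\varepsilon|$ exceeds $g/2$. On a line parallel to the $i$-th axis this condition defines at most two intervals. On each of them $\xi_*$ is monotone with slope at least $g/4$, so the line contributes length $\lesssim s/g$.

The relevant lines have cross-section $\lesssim g^{D-1}$, or $\lesssim\eta^{D-1}$ if they must meet $B$. Summing over dyadic $g$ gives (7). ∎

*Proof of Theorem 1.* Let $T\ge U^{2D+1}\ell^{13}$, and take $\mathcal B(\eta,\eta,\frac12)$ with $\eta=U^2\ell^4$. Lemma 2 gives $N(s)\lesssim s\ell+\eta^D$. By (5),
$$\Pi\lesssim\ell^2+\eta^D/T=o(1/U),\qquad\|G\|_{3/2}^{3/2}\lesssim\ell+\eta^DT^{-1/2}\lesssim\ell .$$
Thus (6) gives $|\Phi|\lesssim U^2\ell^2=o(\eta)$ and $|\partial_\omega\Phi|=o(1)$. For the gradient we use
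$$|\nabla\Phi(k)|\lesssim U^2\iint_{k_1+k_2+k_3=k}|\nabla G(k_1)|\,|G(k_2)|\,|G(k_3)|$$
and distinguish three regions.

1. *$\mathbf k_1\in Z$.* Here $|\nabla G|\le5\eta|G|^2$, so the contribution is $\lesssim\eta(U\Pi)^2=o(\eta)$.

2. *No momentum lies in $Z$.* Outside $Z$, (7) gives $\int|\nabla G|\lesssim\ell$ and $\int|G|^2\lesssim\ell^2$. The contribution is $\lesssim U^2\ell^3=o(\eta)$.

3. *$\mathbf k_1\notin Z$ and, say, $\mathbf k_2\in Z$.* Use $|G(k_2)|\le2/|\omega_2|$. At fixed $\mathbf k_3$, the momentum $\mathbf k_1$ ranges over $O(1)$ balls of radius $O(\eta)$. By (7), its integral is $\lesssim\eta^{D-1}\ell/|\omega_1|$. Next, $\int|G|\,d\mathbf k_3\lesssim\sum_{s\ge|\omega_3|}N(s)/s\lesssim U^{-1}(1+|\omega_3|)^{-1}$. The remaining frequency sum is $\lesssim\ell^2$, by Young's inequality with inverse exponents $1-1/\ell$, $1-1/\ell$ and $2/\ell$. The contribution is $\lesssim U\eta^{D-1}\ell^3=o(\eta)$.

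Lemma 1 applies, and $U\Pi\to0$ excludes pairing. ∎

### 3.2 Upper bounds at arbitrary filling

Let $N_0$ be $N$ for $\sigma=0$. We claim that for all $\mu$, all $|t'|\le1$ and small $s$,
$$N_0(s)\lesssim s^{D/4}\ln^4(1/s).\tag{8}$$
For $|t'|\le1/8$ this follows from Lemma 2 with $\sigma=0$ and $\eta=\sqrt s$.

For $|t'|>1/8$, discard the set where some $1-|c_i|\le s^2$, which has volume $\lesssim s$. Divide the rest into $O(\ln^D(1/s))$ boxes on which each $c_i$ has a fixed sign and $h_i<1-|c_i|\le2h_i$. On a box, the Jacobian from $\mathbf k$ to $(c_i)$ is $\lesssim\prod_ih_i^{-1/2}$. Let $h_1,h_2$ be the two largest sides, and put $H=h_1h_2$.

As a function of $c_1$ and $c_2$, $\xi$ has the form $4t'(c_1-a)(c_2-a)+\text{const}$. So $|\xi|\le s$ holds on an area $\lesssim\min(H,s\ln(1/s))$. For $D=3$, the third variable contributes a factor $h_3^{1/2}\le H^{1/4}$. Each box therefore contributes at most a constant times
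$$H^{D/4-1}\min\big(H,s\ln(1/s)\big)\le\big(s\ln(1/s)\big)^{D/4},$$
which proves (8).

*Proof of the upper bounds in Theorem 2.* Let $T\ge U^{1+D/2}\ell^{22}$, and take $\mathcal B(M,1,\frac12)$ with $M=U^2\ell^{11}$. Then $N(s)\le N_0(s+M)\lesssim\ell^4(s+M)^{D/4}$. By (5),
$$\|G\|_{3/2}^{3/2}\lesssim\ell^5+\ell^4M^{D/4}T^{-1/2}\lesssim\ell^5,\qquad\Pi\lesssim1+\ell^4\big(T^{D/4-1}+M^{D/4}/T\big)=o(1/U).$$
By (6), $|\Phi|\lesssim U^2\ell^{10}=o(M)$ and both derivatives of $\Phi$ are $o(1)$. Lemma 1 applies, and pairing is excluded. ∎

### 3.3 Dilute lattices with ferromagnetic spin fluctuations

For the lower bounds we let the band and the filling depend on $U$. Fix a small $\gamma>0$. For small $\kappa>0$ choose
$$t'=\frac{\gamma t_*}{\gamma+t_*\kappa^2},\qquad E=\frac{t'\kappa^4}\gamma,\qquad\mu=\varepsilon_0+E,\qquad\mathbf k=(\pi,\dots,\pi)+\kappa\mathbf p .$$
With $P_i=(2/\kappa)\sin(\kappa p_i/2)$, Eq. (1) becomes exactly $\xi=Ee(\mathbf p)$, where
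$$e=\sum_iP_i^2+\gamma\sum_{i<j}P_i^2P_j^2-1 .$$
Measure momenta in units of $\kappa$ and energies in units of $E$. Equations (2) and (3) keep their form, with coupling and temperature
$$u=U\kappa^D/E,\qquad\tau=T/E.\tag{9}$$

We use only the point-group symmetry and the following two properties, which hold uniformly for small $\kappa$.

- **(H1)** On $|\mathbf p|\le10$, $e$ converges with all derivatives to a polynomial $e_0$ as $\kappa\to0$. Since $\gamma$ is small, $e_0$ is close to $p^2-1$ and uniformly convex there.
- **(H2)** $e+1\ge4p^2/\pi^2$, $\ |\nabla e|\lesssim e+2$, and $\int d^Dp\,(e+2)^{-1}\lesssim1$.

For the last bound, use $|P_i|\ge2|p_i|/\pi$ and integrate over one component. What remains is $\lesssim(1+p_1^2)^{-1}$ for $D=2$, and $\lesssim[(1+p_1^2)(1+p_2^2)]^{-3/4}$ for $D=3$.

Define the Fermi-surface measure $dm_0=\delta(e_0)\,d^Dp/(2\pi)^D$ and the static susceptibility
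$$\chi_F(\mathbf q)=\int_0^1dx\int\frac{d^Dp}{(2\pi)^D}\,\delta\big(xe_0(\mathbf p+\mathbf q)+(1-x)e_0(\mathbf p)\big).\tag{10}$$
Let $Q$ be the operator on $L^2(m_0)$ with kernel $\chi_F(\mathbf p-\mathbf p')$. Let $g_p$ be the top of its spectrum in the $p$-wave sector. Let $g_d$ and $g_{\rm s}$ be the tops of the spectrum of $-Q$ in the $d$-wave sector and on all even functions.

**Proposition.** *Fix $K>0$ and put $\tau=e^{-K/u^2}$. Normal solutions exist for all small $u$ and $\kappa$. As $u,\kappa\to0$ in any manner, all of them satisfy $\lambda_a\to Kg_a$ for $a=p,d,{\rm s}$.*

Here $u\Pi$ is of order $1/u$, so the bounds (6) no longer suffice. We need the volume gain from overlapping loops, an idea due to Feldman, Salmhofer and Trubowitz [13]. The version below requires only a Lipschitz self-energy, and this is what lets the self-consistency close.

*Proof.* Constants may depend on $\gamma$ and $K$. In this proof put
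$$\ell=\ln(1/u),\qquad L=\ln(1/\tau)=K/u^2,\qquad\eta=u^2\ell^2 .$$
Take $\Sigma\in\mathcal B(\eta,\eta,\eta)$ and write $e_*=e+\sigma$. A *shell of width* $s\le1/2$ is the set $\{|e_*|\le s\}$.

**Step 1: intersections of shells.** Call $\mathbf p$ and $\mathbf p'$ *$\theta$-parallel* if $|\nabla e(\mathbf p)\times\nabla e(\mathbf p')|\le\theta$. Let $C_1\eta\le\theta\le1$, with $C_1$ large. The following facts also hold if any of the shells is defined with $\sigma=0$.

(a) A shell has volume $\lesssim s$, and meets a ball of radius $O(\theta)$ in volume $\lesssim s\theta^{D-1}$. This holds because $e_*$ increases along rays with slope $\gtrsim1$.

(b) If $\theta$-parallel points lie in shells of width at most $\theta$, then $\mathbf p'=\pm\mathbf p+O(\theta)$. Indeed, both points are within $O(\theta)$ of the surface $e=0$, whose Gauss map is odd and bi-Lipschitz.

(c) For any $\mathbf q$, consider the $\mathbf p$ for which $\mathbf p$ and $\mathbf p+\mathbf q$ lie in shells of widths $s_1,s_2$ and are not $\theta$-parallel. This set has volume $\lesssim s_1s_2\theta^{-4}$.

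To prove (c), cover the set by $O(\theta^{-D})$ balls of radius $c\theta$ centered in it. Slice each ball by planes parallel to the two gradients at its center. On a slice, $\mathbf p\mapsto(e_*(\mathbf p),e_*(\mathbf p+\mathbf q))$ is an affine map with smallest singular value $\gtrsim\theta$, plus a map with Lipschitz constant $O(c\theta+\eta)$. For small $c$ and large $C_1$ it is injective, and its inverse has Lipschitz constant $O(1/\theta)$. Each slice contributes area $\lesssim s_1s_2\theta^{-2}$, and (c) follows.

Now take $\theta=C_1\eta$ and put $A(s)=\min(1,s\eta^{-4})$. Let $\mathbf p_i$ range over shells of widths $s_i$, with $s_1$ the largest. For a sufficiently large $C_2$,
$${\rm vol}\{\mathbf p_1-\mathbf p_2=\mathbf q\}\lesssim s_2\,[A(s_1)+\eta]\qquad\text{if }|\mathbf q|>C_2\eta,\tag{11}$$
$${\rm vol}\{\mathbf p_1+\mathbf p_2+\mathbf p_3=\mathbf p\}\lesssim s_2s_3\,[A(s_1)+\eta^2]\qquad\text{for all }\mathbf p.\tag{12}$$
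For $s_1\ge\eta^4$, both follow from (a). For smaller $s_1$, (c) bounds the configurations that contain a nonparallel pair; in (12) we fix the third momentum first. This gives the terms with $A$.

The remaining configurations are restricted by (b). In (11) they have $\mathbf p_2=-\mathbf q/2+O(\eta)$. In (12) they have $\mathbf p=n\mathbf p_2+O(\eta)$ with $n\in\{-1,1,3\}$, and $\mathbf p_3=\pm\mathbf p_2+O(\eta)$. Since $n\ne0$, both $\mathbf p_2$ and $\mathbf p_3$ lie in $O(1)$ balls of radius $O(\eta)$. Then (a) gives the other terms.

**Step 2: the susceptibility.** Use a Lipschitz dyadic partition of unity in $r=|\omega|+|e_*|$ to write $G=\sum_{j\ge0}G_j$. For $j\ge1$, $G_j$ is supported where $s_j/2\le r\le2s_j$, with $s_j=2^{-j-4}$. The piece $G_0$ contains the rest. Only $O(L)$ pieces are nonzero, because $r\ge\pi\tau$.

Let $\partial$ stand for $\nabla$ or $\partial_\omega$. By (4) and (H2),
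$$|G_j|\lesssim s_j^{-1},\quad|\partial G_j|\lesssim s_j^{-2},\quad\|G_j\|_1\lesssim s_j\qquad(j\ge1),$$
$$|G_0|+|\partial G_0|\lesssim w:=(|\omega|+e+2)^{-1},\qquad\|w\|_2+\|w\|_\infty\lesssim1 .$$
The support of $\partial G_j$ lies in $r\le6s_j$. Note also that $\sum_jA(s_j)\lesssim\ell$.

Suppose first that $|\mathbf q|>C_2\eta$. The terms of $\chi$ containing $G_0$ sum to $O(1)$. For $1\le i\le j$, the frequency range is $\lesssim s_j$, so (11) gives
$$|G_i|\star|G_j|\lesssim(s_j/s_i)\,[A(s_i)+\eta].$$
Summing, $|\chi|\lesssim\ell+\eta L\lesssim\ell^2$.

Suppose next that $|\mathbf q|\le C_2\eta$. By (4), replacing $G$ with $G_*$ changes $\chi$ by $O(\eta\|G_*\|_2^2)=O(\eta L)$. Doing the frequency sum, with $f$ the Fermi function, gives
$$|G_*\star G_*|(\mathbf q,\nu)\le\int_0^1dx\int\frac{d^Dp}{(2\pi)^D}\,(-f')\big(xe_*(\mathbf p+\mathbf q)+(1-x)e_*(\mathbf p)\big),\tag{13}$$
with equality at $\nu=0$. Near the Fermi surface, the argument of $f'$ differs from $e$ by $O(\eta)$ in value and gradient, so it obeys (a). The rest of the integral is exponentially small by (H2). Hence (13) is $O(1)$.

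In both cases
$$\|\chi\|_\infty\lesssim\ell^2,\tag{14}$$
and in particular $u\|\chi\|_\infty\to0$.

**Step 3: the self-energy.** By (14) we may modify $v$ outside $[-\frac12,\frac12]$ so that it is globally Lipschitz. Define the real functions
$$\chi_j=-\sum_{\min(i,l)\le j}G_i\star G_l,\qquad V_j=u\,v(u\chi_j).$$
Then
$$\partial\Phi=V*\partial G_0+\sum_{j\ge1}\big[\partial V_j*G_j+(V-V_j)*\partial G_j\big].$$
Here $|\partial V_j|\lesssim u^2|\partial\chi_j|$ and $|V-V_j|\lesssim u^2|\chi-\chi_j|$. In each term of $\partial\chi_j$, put the derivative on the factor with the smaller index. The derivative then always acts on a line of highest energy:
$$|\partial\Phi|\lesssim u^2\,|G_0\star G_0|*w+u^2\sum_{i\le j\le l,\ l\ge1}|\partial G_i|*|G_j|*|G_l|.\tag{15}$$
In the sum, each factor stands for its even majorant from Step 2.

Terms with $i=j=0$ are $\lesssim\|w\|_2^2s_l$, and terms with $i=0<j$ are $\lesssim s_js_l$. These sum to $O(1)$. For $i\ge1$, the two free frequencies range over $\lesssim s_js_l$. So (12) bounds the term by
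$$\frac{s_js_l}{s_i^2}\,[A(s_i)+\eta^2].$$
These terms sum to $O(\ell+\eta^2L)=O(\ell)$.

For the first term of (15), it suffices to show that $\|G_0\star G_0\|_2\lesssim1$. Compare $G_0$ with the propagator of an empty band, $G_v=(i\omega-e-2)^{-1}$. Since $G-G_v=(\Sigma-2)GG_v$, we have $|G_0-G_v|\lesssim w^2$, which is integrable. By Young's inequality, $G_0\star G_0-G_v\star G_v$ is bounded in $L^2$.

At imaginary time $0<x<1/\tau$, the modulus of $G_v\star G_v$ is at most the momentum convolution of $\exp[-x(e+2)]$ and $\exp[-(1/\tau-x)(e+2)]$. The factor with the longer time is bounded in $L^1$. Parseval's identity then gives
$$\|G_v\star G_v\|_2^2\lesssim\int_0^\infty dx\int d^Dp\,\exp[-2x(e+2)]\lesssim1 .$$

Thus $|\partial\Phi|\lesssim u^2\ell=o(\eta)$. The same majorants bound $|\Phi|$, and all these estimates persist for smaller couplings at the same $\tau$. By Lemma 1, normal solutions exist and lie in $\mathcal B(\eta,\eta,\eta)$.

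**Step 4: the eigenvalues.** Define a measure $m$ by $\int h\,dm=L^{-1}\int_k h|G|^2$. Equation (3) is the eigenvalue problem for the kernel $KV_{\rm s,t}/u^2$ on $L^2(m)$. By (14), $V_{\rm t}/u^2=\chi+o(1)$ and $V_{\rm s}/u^2=-\chi+o(1)$ uniformly.

We have $\tau\sum_\omega|G_*|^2=\tanh(e_*/2\tau)/(2e_*)$. Using $e_*$ as the radial coordinate shows that $m\{r>\eta\}\lesssim\ell/L$. It also shows that the angular density of $m$ on $\{r\le\eta\}$ converges uniformly to that of $m_0$.

Let $\chi^0(\mathbf q)$ be the static bubble for $\Sigma=0$ at temperature $\tau$. Put $\delta=u^{1/10}$. Call a pair $k,k'$ *good* if $r(k),r(k')\le\eta$ and $|\mathbf p\pm\mathbf p'|\ge\delta$. The other pairs have $m\times m$ measure $\lesssim\delta+\ell/L=o(\ell^{-4})$. By (14), they are negligible in the Hilbert–Schmidt norm.

For a good pair put $q=k-k'$. Then $|\mathbf q|\ge\delta$. Also, $\mathbf q/2$ is the midpoint of $\mathbf p$ and $-\mathbf p'$, so uniform convexity gives $-e(\mathbf q/2)\gtrsim\delta^2$. Take $\theta=c\delta^2$ with $c$ small. By (b), shells of width at most $\theta$ contain no $\theta$-parallel pair separated by $\mathbf q$. By (c), or by (a) for wider shells, two shells displaced by $\mathbf q$ overlap in volume $\lesssim s_1s_2\theta^{-4}$.

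Pass from $\chi(\mathbf q,\nu)$ to $\chi^0(\mathbf q)$ by replacing one propagator at a time. Since $|\nu|\le2\eta$, each replacement $a\to a'$ changes the inverse propagator by at most $3\eta$. Hence
$$|a-a'|\le\min(3\eta|aa'|,\,|a|+|a'|)\lesssim\eta^{1/2}\big(|a|^{3/2}+|a'|^{3/2}\big).$$
Summing over dyadic $s_1,s_2\le1$ gives
$$|\chi(q)-\chi^0(\mathbf q)|\lesssim\eta^{1/2}\Big[1+\theta^{-4}\sum_{s_1,s_2}s_1^{-1/2}\min(s_1,s_2)\Big]\lesssim\eta^{1/2}\delta^{-8}=u^{1/5}\ell\to0 .$$

Finally, $\chi^0$ is the right side of (13) with $e_*=e$. For $|\mathbf q|\le3$ the argument of $f'$ is uniformly convex wherever it is below 1. Its density of states there is therefore bounded, and so is $\chi^0$. For Fermi points $\mathbf p\ne-\mathbf p'$, the argument in (10) vanishes at $\mathbf p'$ with nonzero gradient, so zero lies strictly above its minimum. Therefore $\chi^0\to\chi_F$ locally uniformly near such $\mathbf q$.

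By bounded convergence, the kernel $\chi(k-k')$ differs by $o(1)$ in Hilbert–Schmidt norm from $\chi_F$ evaluated at the radial projections onto $e_0=0$. The latter kernel depends only on directions, and the angular density converges. The top eigenvalue in each symmetry sector therefore converges as claimed. ∎

### 3.4 Pairing strengths on the square and SC lattices

It remains to show that, for small $\gamma$,
$$g_p>g_{\rm s}\ge g_d>0.\tag{16}$$

**Square lattice.** For $\gamma=0$ the kernel is the constant $\rho=1/4\pi$. The attraction comes from the nonparabolic term, as in Ref. [10].

Put $\Lambda=x(1-x)$ and shift $\mathbf p\to\mathbf p-x\mathbf q$ in (10). The argument of the delta function becomes $p^2+\Lambda q^2-1+\gamma W$, where
$$W=p_1^2p_2^2+\Lambda(q_1^2p_2^2+q_2^2p_1^2+4q_1q_2p_1p_2)+\Lambda(1-3\Lambda)q_1^2q_2^2+(\text{linear in }\mathbf p).$$
The averages over the circle $p^2=R$ are
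$$\langle W\rangle=\frac{R^2}8+\frac{\Lambda q^2R}2+\text{const},$$
$$\langle W^2\rangle=\frac{3R^4}{128}+\frac{\Lambda q^2R^3}8+\Big[\frac{3\Lambda^2q^4}8+\frac{(\Lambda+3\Lambda^2)q_1^2q_2^2}4\Big]R^2+(\text{degree}\le1\text{ in }R).$$
Expanding the delta function gives
$$\frac{\chi_F}\rho=\int_0^1dx\,\Big[1-\gamma\,\partial_R\langle W\rangle+\frac{\gamma^2}2\partial_R^2\langle W^2\rangle\Big]_{R=1-\Lambda q^2}+O(\gamma^3).$$
The remainder is uniform for $\mathbf q$ joining two Fermi points. Indeed, since $W\ge0$, the zero level is nonempty for every parameter between $0$ and $\gamma$. By the Morse lemma, a 2D density of states is smooth in energy and parameters up to a nondegenerate minimum.

With $\int\Lambda\,dx=1/6$ and $\int\Lambda^2dx=1/30$ we obtain
$$\frac{\chi_F}\rho=A_0-A_1q^2+\gamma^2\Big(\frac{3q^4}{640}+\frac{q_1^2q_2^2}{15}\Big)+O(\gamma^3),\tag{17}$$
with constants $A_0=1+O(\gamma)$ and $A_1=\gamma/24+O(\gamma^2)$.

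Now set $\mathbf q=\mathbf p-\mathbf p'$. On odd functions the term $2A_1\,\mathbf p\cdot\mathbf p'$ gives $g_p=\rho^2\gamma/24+O(\gamma^2)$. On even functions $-Q$ is a negative constant kernel plus $O(\gamma^2)$, so $g_{\rm s}=O(\gamma^2)$.

For the $d$ wave, take the trial function $\cos2\varphi$, where $\varphi$ is the polar angle. The first two terms of (17) drop out by symmetry. On the unit circle, the coefficient of $\cos2\varphi\cos2\varphi'$ is $2$ in $q^4$ and $-1/2$ in $q_1^2q_2^2$. Therefore
$$g_d\ge\frac{\rho^2\gamma^2}2\Big(\frac1{30}-\frac3{320}\Big)+O(\gamma^3)=\frac{23}{1920}\rho^2\gamma^2+O(\gamma^3),$$
and (16) holds.

**SC lattice.** As $\gamma\to0$, the kernel tends boundedly to that of the 3D gas, whose spectrum is known [9]. We recall the calculation. With $\rho=1/4\pi^2$ and $y=q^2/4$, Eq. (10) gives
$$\frac{\chi_F}\rho=\int_0^1\sqrt{1-4\Lambda y}\;dx=1-\sum_{n\ge1}\frac{y^n}{4n^2-1}.$$
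The eigenvalue of $Q$ for angular momentum $l=0$ is positive. For $l\ge1$, projection on $P_l(1-2y)$ gives $(-1)^{l+1}\rho^2a_l$, where
$$a_l=\sum_{n\ge l}\frac{(n!)^2}{(4n^2-1)(n-l)!\,(n+l+1)!}.$$
The $a_l$ are positive and strictly decreasing, term by term. Hence $g_p\to\rho^2a_1$, while $g_{\rm s}$ and $g_d$ tend to $\rho^2a_2$. This proves (16).

*Proof of the lower bounds in Theorem 2.* Fix $\gamma$ so that (16) holds, and choose $1/g_p<K<1/g_{\rm s}$. By the Proposition, there is a *fixed* small $u$ such that $\lambda_p>1>\lambda_{\rm s}$ for all small $\kappa$.

By (9), $U=uE\kappa^{-D}$ is of order $\kappa^{4-D}$, and it takes every small value as $\kappa$ varies. The temperature $T=Ee^{-K/u^2}$ is of order $\kappa^4$, hence of order $U^{4/(4-D)}$. This is $U^2$ for $D=2$ and $U^4$ for $D=3$. Choosing $K>1/g_d$ instead gives the bound on $T_d^*$. ∎

### 3.5 Why does $p$-pairing win, and why is 2D still better?

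Reference [1] attributes the weakness of triplet pairing to the factor $1/3$ in the interaction and to a large self-energy. Both arise close to the magnetic instability. The construction above stays away from it. There $z=U\chi$ is small, the ratio $|V_{\rm t}/V_{\rm s}|=1/(1+2z)$ is close to one, and so is the quasiparticle weight.

The heavy mass keeps the dimensionless coupling $u$ fixed as $U\to0$. The only cost is a small Fermi energy, and that cost is a power of $U$. Dimension enters through the size of this cost. The density of states is of order $\kappa^{D-4}$, so a 3D band must be made much flatter than a 2D band to reach the same $u$.

### 3.6 Cubic lattices with longer-range hopping

The last observation suggests that a flatter minimum should reduce the penalty in 3D.

*Proof of Theorem 3.* For any dispersion take $\mathcal B(U,1+\|\nabla\varepsilon\|_\infty,\frac12)$. From $|G|\le2/|\omega|$ we get $\Pi\le1/T$ and $\|G\|_{3/2}^3\lesssim1/T$. By (6) and Lemma 1, there is no pairing for $T\ge CU$, with an absolute constant $C$.

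For the lower bound put $Y=2\sum_{i=1}^3(1+\cos k_i)$, and take
$$\varepsilon=Y^m+\gamma^{-1}\kappa^{2m-2}\,Y,\qquad\mu=E=\kappa^{2m}/\gamma .$$
Then $e=\sum_iP_i^2+\gamma(\sum_iP_i^2)^m-1$. This satisfies (H1) for small $\gamma$, and (H2) because $2m>3$. The Proposition and the 3D calculation of §3.4 apply unchanged. At fixed $u$, $U$ is proportional to $\kappa^{2m-3}$ and $T$ to $\kappa^{2m}$. ∎

For $m=4$ this gives $T_p\ge cU^{8/5}$. By Theorem 2, at small $U$ this 3D triplet superconductor beats the square lattice at every filling, for every $|t'|\le1$ and in every channel.

## 4. Discussions and Summary

We have bounded the FLEX transition temperature from both sides, keeping the full momentum and frequency dependence of the self-consistent self-energy. At weak coupling:

- The square lattice beats the SC lattice in both the $d$- and $p$-wave channels, and its optimal exponent is exactly 2.
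- Dilute triplet pairing on either lattice beats all pairing near half filling on both.
- Over all finite-range cubic bands, the infimum of the exponent is exactly 1, and triplets approach it.

These are theorems about the normal solutions of the FLEX equations. FLEX contains all second-order diagrams, so we expect the same exponents in the Hubbard model itself, but we have not proved this. As in Ref. [1], $T_c$ in 2D means the point where the Éliashberg eigenvalue reaches one. Each $T_a$ is computed in the normal state, whether or not another channel has already become unstable.

The lower bounds contain the very small factor $e^{-K/u^2}$. The reversal therefore does not contradict the data of Ref. [1] at intermediate $U$, and it says nothing about the maximum of $T_c$ over $U$. It shows that the ranking of the two mechanisms depends on the coupling strength.

Two gaps remain. The optimal SC exponent is confined only to $[5/2,4]$, although the scaling (9) suggests that it is 4. Theorem 1 is also probably far from sharp, since renormalization-group arguments at the van Hove filling give $\ln T_c\sim-U^{-1/2}$ [17]. Closing either gap in the expected direction would widen the separations proved here.
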